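\documentclass[11pt]{amsart}
\usepackage[text={160mm,230mm},centering]{geometry}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Bir}{{\rm Bir}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\kb}{\bar k}

\begin{document}

\title{Smooth hypersurfaces with prescribed automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, over every field, every finite group is the full automorphism group of a smooth cubic hypersurface. More generally, if $d\ge3$ is not divisible by the square of the characteristic, then every finite \'etale group scheme is the automorphism group scheme of a smooth hypersurface of degree $d$. As an application, every finite group is the birational automorphism group of a smooth complex Fano variety.
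\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is about the inverse problem for automorphism groups of smooth hypersurfaces. A smooth hypersurface $X$ of degree $d\ge3$ and dimension $n\ge3$ has a finite automorphism group, which is trivial if $X$ is general \cite{MM63}. For several small pairs $(n,d)$ the groups acting on such hypersurfaces are known, see \cite{DD19}, \cite{OY19}, \cite{WY20}, \cite{YYZ24}, \cite{FWZ26}. We fix the degree and the ground field, let the dimension vary, and ask which finite groups occur as the \emph{full} group $\Aut(X)$.

For curves the corresponding problem is solved. Every finite group occurs over $\C$ by Greenberg \cite{Gr74}, over algebraically closed fields by Madden--Valentini \cite{MV83}, and over all fields by Bragg \cite{Br23}. Bragg--Lieblich \cite{BL24} showed moreover that every obstruction to descent to the field of moduli occurs. For hypersurfaces, the closest result is Poonen's theorem \cite{Po05} that the trivial group occurs over every field for all $n\ge1$ and $d\ge3$ with $(n,d)\ne(1,3),(2,4)$. For arbitrary finite groups we know of no answer in the literature, even for complex cubics. Our main result gives the answer for cubics over all fields, and more generally in every squarefree degree.

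\begin{theorem}[Theorem \ref{thm:main}]\label{intro:main}
Let $k$ be a field of characteristic $p\ge0$, and let $d\ge3$ be an integer with $p^2\nmid d$. For every finite group $G$ there are smooth hypersurfaces $X$ of degree $d$ over $k$, of arbitrarily large dimension, such that
$$\Aut(X)=\Aut(X_{\kb})\cong G.$$
More generally, a group scheme over $k$ is the automorphism group scheme of a smooth hypersurface of degree $d$ and dimension at least $3$ if and only if it is finite \'etale.
\end{theorem}

The condition $p^2\nmid d$ is empty if $p=0$. The field may be finite, and $p$ may divide $|G|$. We do not settle the case $p^2\mid d$ (see Remark \ref{rem:open}).

Theorem \ref{intro:main} is the split case of the following analogue of the theorem of Bragg--Lieblich. Here $k_s$ is a separable closure of $k$.

\begin{theorem}[Theorem \ref{thm:ext}]
Let $k$ and $d$ be as above, and let $1\to G\to E\to\Gal(k_s/k)\to1$ be an exact sequence of profinite groups with $G$ finite. Then there is a smooth hypersurface of degree $d$ over $k_s$ whose automorphism group as a $k$-scheme is isomorphic to $E$, compatibly with the maps to $\Gal(k_s/k)$.
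\end{theorem}

Over $\C$, the dimension that we need is linear in $|G|$ and independent of $d$. This has the following consequence.

\begin{corollary}[Corollary \ref{cor:C}]
Let $G$ be a finite group, $d\ge3$ and $n\ge 9|G|+23$. Then $G$ is the automorphism group of a smooth complex hypersurface of degree $d$ and dimension $n$. In particular, $G$ is the automorphism group of a Calabi--Yau $n$-fold and the birational automorphism group of a smooth Fano $n$-fold.
\end{corollary}

Let us describe the method. Following Frucht \cite{Fr39}, we realize $G$ by a weighted graph, and we record the graph in a form $Q$. Graphs have been encoded in forms before, without regard to smoothness (see \cite{AS06}). If $p\nmid d$, our equation is
\begin{equation}\label{eq:shape}
F=A(x)+\Phi(\xi)+\ell(\xi)\,Q(x),
\end{equation}
where $A$ and $\Phi$ are sums of small forms in disjoint sets of variables, $\ell$ is linear, and $G$ fixes the variables $\xi$. We compute its automorphisms from the ranks of its derivatives. This is the differential method of Oguiso--Yu \cite{OY19}, in the form of the characteristic sets of Yang--Yu--Zhu \cite{YYZ24}; see also \cite{Po05} and \cite{LV26} for arguments of this kind in positive characteristic.

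The main difficulty is smoothness. Over a finite field there is no general choice of coefficients, and we cannot let the degree grow. Instead we let the Galois group permute many auxiliary variables, and we use Galois conjugate coefficients. A singular point would force a linear combination of these coefficients to lie in a fixed finite set. We exclude this with elements of trace zero (Lemma \ref{lem:Sigma}) and with Artin--Schreier cosets (Lemma \ref{lem:Theta}). If $p\mid d$, the role of the sum $A+\Phi$ is played by the carry polynomial of Witt vector addition.

Section \ref{sec:tools} contains the tools, Sections \ref{sec:tame} and \ref{sec:wild} treat the cases $p\nmid d$ and $p\mid d$, and Section \ref{sec:proofs} contains the proofs of the main theorems. No computer calculations are used.

\section{Notation}

(2.1) We fix a field $k$ of characteristic $p\ge0$, separable and algebraic closures $k_s\subset\kb$, and an integer $d\ge3$. We put $\Gamma=\Gal(k_s/k)$. In Sections \ref{sec:tools}--\ref{sec:wild} we also fix an exact sequence of profinite groups
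$$1\longrightarrow G\longrightarrow E\longrightarrow\Gamma\longrightarrow1$$
with $G$ finite. The group $E$ acts on $k_s$ through $\Gamma$.

\medskip

(2.2) Vector spaces and their points are taken over $\kb$. For a form $F$ on $V$ and $u\in V$, we write $\partial_uF$ for the derivative of $F$ in the direction $u$, and $\nabla F$ for the gradient. A \emph{critical point} of $F$ is a nonzero vector at which $\nabla F$ vanishes. We call $F$ \emph{smooth} if it vanishes at no critical point, that is, if the hypersurface $X_F$ is smooth. An \emph{automorphism} of $F$ is an element $g\in\GL(V)$ with $F\circ g=F$. It satisfies
\begin{equation}\label{eq:chain}
\partial_uF=(\partial_{gu}F)\circ g\qquad(u\in V).
\end{equation}

\medskip

(2.3) We will use the following standard fact without comment. If the forms of top degree of some polynomials have no common zero except the origin, then the polynomials have only finitely many common zeros.

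\section{Ranks, graphs and parameters}\label{sec:tools}

In this section we recall the invariant that controls automorphisms, construct the graph (Lemma \ref{lem:graph}), and prove two lemmas that replace general choices of coefficients (Lemmas \ref{lem:Sigma} and \ref{lem:Theta}). The following theorem reduces our problem to one about forms.

\begin{theorem}[{\cite{MM63}, \cite[Theorem 3.1]{Be13}}]\label{thm:MM}
Let $X$ be a smooth hypersurface over $k$ of degree and dimension at least $3$. Then the automorphism group scheme of $X$ is finite \'etale, and every automorphism of $X_{\kb}$ is linear.
\end{theorem}

\subsection{Ranks of derivatives}

\begin{definition}
For a form $F$ of degree $d$ on $V$ and $u\in V$, let
$$\rho_F(u)=\dim\{\partial_v\partial_uF\mid v\in V\}.$$
\end{definition}

The level sets of $\rho_F$ are the characteristic sets of \cite[Section 3]{YYZ24}. The following properties hold in every characteristic.

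\begin{lemma}\label{lem:rank}
\begin{enumerate}
\item Every automorphism of $F$ preserves $\rho_F$.
\item If $\partial_uF$ is a polynomial in $r$ linear forms, then $\rho_F(u)\le r$.
\item If $V=V_1\oplus V_2$ and $F=F_1+F_2$ with $F_i$ a form on $V_i$, then $\rho_F(u_1+u_2)=\rho_{F_1}(u_1)+\rho_{F_2}(u_2)$ for $u_i\in V_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) follow from the chain rule. In (3), the two spaces of second derivatives consist of forms of degree $d-2>0$ in disjoint sets of variables, so their sum is direct.
\end{proof}

\subsection{Weighted graphs}

A \emph{weighted graph} is a finite set $\Omega$ with a symmetric function $w:\Omega\times\Omega\to k_s$ that vanishes on the diagonal. Its edges are the pairs $uv$ with $w(u,v)\neq0$.

\begin{lemma}\label{lem:graph}
There are arbitrarily large weighted graphs $(\Omega,w)$, with a continuous action of $E$ on $\Omega$, which have the following properties.
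\begin{enumerate}
\item[(G1)] The group $G$ acts faithfully, and $w(\sigma u,\sigma v)=\sigma(w(u,v))$ for all $\sigma\in E$.
\item[(G2)] The graph is connected and contains a triangle.
\item[(G3)] Let $(\pi_\theta)$ be a family of permutations of $\Omega$ with $w(\pi_\theta u,\pi_{\theta'}v)^d=w(u,v)^d$ for all $u,v,\theta,\theta'$. Then all $\pi_\theta$ are equal to one element of $G$.
\item[(G4)] Let $\Delta\ge3$ be the maximal valency. There are $\Delta+6$ disjoint edges $v_jv_j'$ such that no other edge joins two of their endpoints.
\end{enumerate}
If $k=\C$, one can take $|\Omega|=9|G|+21$.
\end{lemma}

\begin{proof}
Choose an open normal subgroup $N\subset E$ with $N\cap G=1$, and put $\bar E=E/N$. Then $\bar E/G=\Gal(L/k)$ for a finite Galois extension $L$ of $k$.

We first find $a_1,\dots,a_{3|\bar E|}\in L^*$ such that the elements $\tau(a_i)^d$, indexed by $i$ and $\tau\in\Gal(L/k)$, are pairwise distinct and different from $1$. If $k$ is infinite, a general choice works, because the functions $\tau(a_i)$ become coordinates on the $k$-vector space $L^{3|\bar E|}$ after extension of scalars to $\kb$. If $k=\F_q$, we shrink $N$ so that $r=[L:k]$ is large. At least $(q^r-1)/d-2q^{r/2}$ of the $d$-th powers in $L^*$ generate $L$ over $k$. For large $r$ they form at least $3|\bar E|=3r|G|$ Galois orbits, which is enough.

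Let $\Omega_0=\bar E\times\{1,2,3\}$, and join any two points in different layers. The group $\bar E$ acts freely on these edges, with $3|\bar E|$ orbits. Give a representative of the $i$-th orbit the weight $a_i$, and extend by the rule in (G1). Two of these edges have the same value of $w^d$ exactly when they lie in one $G$-orbit.

Put $\Delta=2|\bar E|+1$. Add a path $t_1,t_2,\dots$ with at least $3(\Delta+6)$ vertices, all fixed by $E$, and join $t_1$ to every point of the first layer. Give the new edges the weight $1$. Then (G1) and (G2) hold, and (G4) holds with the edges $t_{3j-1}t_{3j}$. For $k=\C$ we have $\bar E=G$, and the shortest path gives $|\Omega|=9|G|+21$.

To prove (G3), first consider one permutation $\pi=\pi_\theta$. It maps each edge in $\Omega_0$ into its own $G$-orbit. Every point of $\Omega_0$ is joined to both other layers, so $\pi$ preserves each layer. Hence $\pi u=g_uu$ for a unique $g_u\in G$, and $g_u=g_v$ for every edge $uv$ in $\Omega_0$. Thus $\pi$ agrees on $\Omega_0$ with an element of $G$. It fixes $t_1$, the only vertex of the path adjacent to $\Omega_0$, and so it fixes the path. Therefore $\pi\in G$.

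Finally, let $uv$ be an edge in $\Omega_0$. The pair $(\pi_\theta u,\pi_{\theta'}v)$ lies in the $G$-orbit of $(u,v)$. Since $G$ acts freely on $\Omega_0$, we get $\pi_\theta=\pi_{\theta'}$.
\end{proof}

From now on we fix such a graph. Put $q_2(s,t)=st$ and $q_r(s,t)=s^{r-1}t+st^{r-1}$ for $r\ge3$. We define the form
$$Q_r=\sum_{\text{edges }uv}w(u,v)\,q_r(y_u,y_v)$$
in variables $y_v$, $v\in\Omega$. It contains no pure powers, and the coefficient of $y_u^{r-1}y_v$ is $w(u,v)$. Let $\Lambda$ be the set of quotients of two nonzero weights, and let
$$T_0=\{t\in\kb\mid t^{d-1}=\lambda\text{ or }t^{d-1}=\lambda^d\text{ for some }\lambda\in\Lambda\}.$$
This finite set contains the $(d-1)$-th roots of unity and does not contain $0$.

\subsection{Galois stable parameters}

\begin{lemma}\label{lem:Sigma}
Let $S,T\subset\kb$ be finite sets with $0\notin T$. There is a $\Gamma$-stable set $\Sigma\subset k_s^*$ of finite cardinality $m\ge4$ such that
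\begin{enumerate}
\item $\beta/\beta'\notin T$ for all distinct $\beta,\beta'\in\Sigma$;
\item $\sum_{\beta\in\Sigma}c_\beta\beta\notin T$ for all choices of $c_\beta\in S$.
\end{enumerate}
If $k$ is infinite, any $m\ge4$ is possible.
\end{lemma}

\begin{proof}
If $k$ is infinite, take $m$ general elements of $k$.

Let $k$ be finite, and let $K_0$ be a finite extension of $k$ containing $S$ and $T$. Choose a prime $m\ge5$ that does not divide $p\,[K_0:k]\,|K_0^*|$, and let $K/k$ be the extension of degree $m$. Let $\Sigma$ be the set of conjugates of a nonzero element of $K$ of trace zero. This element is not in $k$, because $m\ne p$. So $|\Sigma|=m$.

Note that $\Gal(KK_0/K_0)=\Gal(K/k)$. If $\tau(\beta')=c\beta'$ with $\tau$ in this group and $c\in K_0$, then $c^m=1$, and so $c=1$. This proves (1). A sum as in (2) has trace zero over $K_0$. If it lies in $K_0$, it is therefore zero. This proves (2).
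\end{proof}

\begin{lemma}\label{lem:Theta}
Let $R\subset\kb$ be a finite set. There is a finite $\Gamma$-stable set $\Theta\subset k_s$ with $|\Theta|\ge3$ such that $\sum_{\theta\in\Theta}c_\theta\theta\notin R$ whenever $c_\theta\in R$ and $\sum_\theta c_\theta=1$.
\end{lemma}

\begin{proof}
If $k$ is infinite, take three general elements of $k$. If $k$ is finite, let $K_0\ne\F_2$ be a finite extension of $k$ containing $R$. Choose $\gamma\in\kb\setminus K_0$ with $\gamma^p-\gamma\in K_0$, and put $\Theta=\gamma+K_0$. This coset is stable under the $p$-th power map, and hence under $\Gamma$. Each of the sums in question lies in $\gamma+K_0$, which is disjoint from $R$.
\end{proof}

\section{Degrees prime to the characteristic}\label{sec:tame}

In this section we assume $p\nmid d$. We construct a form of the shape \eqref{eq:shape}, show that it is smooth (Proposition \ref{prop:tamesmooth}), and compute its automorphisms (Proposition \ref{prop:tameaut}).

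\subsection{The building block}

If $p\nmid d-1$, let $a=b=1$ and $B=y^d$. If $p\mid d-1$, the second derivative of $y^d$ vanishes. In that case we let $a=2$, $b=3$ and
$$B=x^d+z^d+y^{d-1}z+xyz^{d-2}.$$
In both cases $B$ is a form in $b=2a-1$ variables over the prime field, with a distinguished variable $y$.

\begin{lemma}\label{lem:block}
\begin{enumerate}
\item The form $B$ has no critical point.
\item We have $\rho_B(u)\ge a$ for all $u\ne0$.
\item An automorphism $g$ of $B$ that multiplies $y$ by a constant is a scalar.
\end{enumerate}
\end{lemma}

\begin{proof}
This is clear for $b=1$. Let $p\mid d-1$. Then
$$B_x=x^{d-1}+yz^{d-2},\qquad B_y=xz^{d-2},\qquad B_z=z^{d-1}+y^{d-1}-xyz^{d-3}.$$
Suppose that these vanish. If $z\ne0$, we get $x=0$, $y=0$ and $z=0$ in turn. So $z=0$, and then $x=y=0$. This proves (1).

For $u=(u_1,u_2,u_3)$ we have
$$\partial_uB_x=z^{d-3}(u_2z-u_3y),\qquad\partial_uB_y=z^{d-3}(u_1z-u_3x).$$
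These forms are independent if $u_3\ne0$. If $u_3=0$, one of them is a nonzero multiple of $z^{d-2}$, and $\partial_uB_z=-z^{d-3}(u_1y+u_2x)$ is independent of it. This proves (2).

For (3), write $y\circ g=\varepsilon y$. We claim that $z\circ g=\lambda z$ for some $\lambda$. If $d\ge4$, this holds because the common zeros of the second derivatives of $B$ span the plane $z=0$.

If $d=3$, then $p=2$. Write $x\circ g=x'+\beta y$ and $z\circ g=z'+\gamma y$, where $x',z'$ are linear forms in $x,z$. Then $x'^3+z'^3=x^3+z^3$. A squarefree binary cubic has at most $3\cdot3!=18$ automorphisms, and $x^3+z^3$ has $18$ monomial ones. So $x',z'$ are multiples of $x,z$ in some order. The coefficient of $y$ in $B\circ g=B$ gives $\beta x'^2+\gamma z'^2+\varepsilon x'z'=xz$, so $\beta=\gamma=0$. The coefficient of $y^2$ then gives $\varepsilon^2z'=z$. This proves the claim.

Restricting to $z=0$, we now find $x\circ g=\alpha x+\delta z$ with $\alpha^d=1$. The terms divisible by $y$ give
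$$\delta=0,\qquad\varepsilon^{d-1}\lambda=1,\qquad\alpha\varepsilon\lambda^{d-2}=1,$$
and the coefficient of $z^d$ gives $\lambda^d=1$. Hence $\varepsilon^d=1$ and $\varepsilon=\lambda=\alpha$.
\end{proof}

\subsection{Construction and smoothness}

For each $v\in\Omega$ take a copy $(V_v,B_v,y_v)$ of $(\kb^b,B,y)$. On $V_\Omega=\bigoplus_vV_v$ we have the forms $A=\sum_vB_v$ and $Q=Q_{d-1}$. By Lemma \ref{lem:block}(1), the sets
$$S=\{y(\xi)\mid\nabla B(\xi)=-\nabla y\},\qquad Z=\{x\in V_\Omega\mid\nabla A(x)+\nabla Q(x)=0\}$$
are finite. So is
$$T_1=\{t\in\kb\mid t^{d-1}Q(x)=1\text{ for some }x\in Z\}.$$
Let $\Sigma$ be given by Lemma \ref{lem:Sigma} for $S$ and $T=T_0\cup T_1$. For each $\beta\in\Sigma$ take a further copy $(V_\beta,B_\beta,y_\beta)$. Put $V_\Sigma=\bigoplus_\beta V_\beta$ and $V=V_\Omega\oplus V_\Sigma$, and define
\begin{equation}\label{eq:tame}
F=A+\Phi+\ell Q,\qquad\Phi=\sum_{\beta\in\Sigma}\beta B_\beta,\qquad\ell=\sum_{\beta\in\Sigma}\beta y_\beta .
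\end{equation}
The group $G$ permutes the summands $V_v$ and acts trivially on $V_\Sigma$. It preserves $F$.

\begin{proposition}\label{prop:tamesmooth}
The form \eqref{eq:tame} is smooth.
\end{proposition}

\begin{proof}
Let $(x,\xi)\in V_\Omega\oplus V_\Sigma$ be a critical point, and put $t=\ell(\xi)$. Then
$$\nabla B(\xi_\beta)=-Q(x)\nabla y\quad(\beta\in\Sigma),\qquad\nabla A(x)+t\,\nabla Q(x)=0.$$
If $Q(x)=0$, then Lemma \ref{lem:block}(1) gives $\xi=0$ and then $x=0$, which is excluded. So we may rescale to get $Q(x)=1$. Then $t=\sum_\beta c_\beta\beta$ with $c_\beta\in S$. Moreover $t\ne0$, since $x\ne0$. By homogeneity, $x/t\in Z$ and $t^{d-1}Q(x/t)=1$. Hence $t\in T_1$, contrary to Lemma \ref{lem:Sigma}(2).
\end{proof}

\subsection{Automorphisms}

\begin{proposition}\label{prop:tameaut}
Every automorphism $g$ of the form \eqref{eq:tame} is a scalar multiple of an element of $G$.
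\end{proposition}

\begin{proof}
\textbf{Step 1}: \emph{$g$ preserves $H=\ker\ell$.} The hyperplane $H$ is spanned by the subspaces $V_v$ and $H\cap(V_\beta\oplus V_{\beta'})$. For $u$ in one of these, $\partial_uF$ is a polynomial in at most $b+1+\Delta$, respectively $2b$, linear forms. So $\rho_F(u)\le\Delta+4$.

Now let $\ell(u)\ne0$. Take the edges $v_jv_j'$ of (G4), choose $e_j\in V_{v_j'}$ with $y_{v_j'}(e_j)=1$, and put $U=\bigoplus_jV_{v_j}$. Then
$$(\partial_{e_j}\partial_uF)|_U=\ell(u)\,w(v_j,v_j')\,y_{v_j}^{d-2}.$$
So $\rho_F(u)\ge\Delta+6$. Thus $H$ is the span of the vectors with $\rho_F\le\Delta+4$, and $\ell\circ g=\lambda\ell$ for some $\lambda\ne0$.

\medskip
\textbf{Step 2}: \emph{$g$ permutes the $V_v$ and preserves $H_\Sigma=H\cap V_\Sigma$.} The restriction $F|_H$ is the sum of $A$ on $V_\Omega$ and $\Phi'=\Phi|_{H_\Sigma}$ on $H_\Sigma$. For each $\beta_0\in\Sigma$, the projection $H_\Sigma\to W=\bigoplus_{\beta\ne\beta_0}V_\beta$ is surjective. Let $u\in H_\Sigma$ have $\nu$ nonzero components.

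If $\nu<m$, choose $\beta_0$ with $u_{\beta_0}=0$. Then $\partial_u\Phi'$ is pulled back from $W$, and so $\rho_{\Phi'}(u)\ge\nu a$ by Lemma \ref{lem:block}(2).

If $\nu=m$, fix any $\beta_0$ and differentiate only along the hyperplane $H\cap W$ of $W$. The resulting second derivatives are pulled back from $W$. So $\rho_{\Phi'}(u)\ge(m-1)a-1\ge2a$.

Since $2a>b$, Lemmas \ref{lem:rank} and \ref{lem:block}(2) now give
$$\{u\in H\mid\rho_{F|_H}(u)\le b\}=\bigcup_{v\in\Omega}V_v\ \cup\ \bigcup_{\beta\in\Sigma}(H\cap V_\beta).$$
The irreducible components of dimension $b$ of this set are the $V_v$. Hence $gV_v=V_{\pi v}$ for a permutation $\pi$ of $\Omega$. By Lemma \ref{lem:block}(2), $H_\Sigma$ consists of the vectors $u\in H$ with $\partial_{u'}\partial_u(F|_H)=0$ for all $u'\in V_\Omega$. So it is preserved as well.

\medskip
\textbf{Step 3}: \emph{$g$ permutes the $V_\beta$.} Choose $\eta\in V_\Sigma$ with $\ell(\eta)=1$, and let $\zeta$ be the component of $g\eta$ in $V_\Omega$. Restricting \eqref{eq:chain} for $u=\eta$ to $V_\Omega$ gives
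$$Q=(\partial_\zeta A)\circ g+\lambda\,Q\circ g.$$
Each monomial of $(\partial_\zeta A)\circ g$ involves one summand $V_v$, while each monomial of $Q$ and of $Q\circ g$ involves two. So $\partial_\zeta A=0$ and $Q=\lambda\,Q\circ g$. It follows that $\zeta=0$ and $gV_\Sigma=V_\Sigma$. Thus $g$ preserves $\Phi$, and with it the set $\{\rho_\Phi\le b\}=\bigcup_\beta V_\beta$.

\medskip
\textbf{Step 4}: \emph{Conclusion.} For each edge $uv$, Step 3 gives
$$w(u,v)\,q_{d-1}(y_u,y_v)=\lambda\,w(\pi u,\pi v)\,q_{d-1}(y_{\pi u}\circ g,\ y_{\pi v}\circ g).$$
The linear form $y_{\pi u}\circ g$ on $V_u$ divides the left side, so it is a multiple of $y_u$. By Lemma \ref{lem:block}(3), the map $g:V_u\to V_{\pi u}$ is a scalar $\varepsilon_u$ with $\varepsilon_u^d=1$. Therefore
\begin{equation}\label{eq:weights}
w(u,v)=\lambda\,\varepsilon_u^{d-2}\varepsilon_v\,w(\pi u,\pi v)\qquad(u,v\in\Omega).
\end{equation}
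In particular, $\lambda^{-d}$ is the $d$-th power of an element of $\Lambda$.

Let $gV_\beta=V_{\beta'}$. The corresponding element of $\GL_b$ multiplies $B$ by $\beta/\beta'$ and $y$ by $\lambda\beta/\beta'$. After rescaling it, Lemma \ref{lem:block}(3) shows that it is the scalar $\lambda\beta/\beta'$. So $(\beta/\beta')^{d-1}=\lambda^{-d}$, and $\beta/\beta'\in T_0$. By Lemma \ref{lem:Sigma}(1), $\beta'=\beta$. Hence $\lambda^d=1$, and $g$ is the scalar $\lambda$ on $V_\Sigma$.

Replacing $g$ by $\lambda^{-1}g$, we may assume $\lambda=1$. Then $\pi\in G$ by \eqref{eq:weights} and (G3). Now \eqref{eq:weights} says that $\varepsilon_v=\varepsilon_u^2$ for every ordered pair of adjacent vertices. On a triangle $u,v,v'$ this gives $\varepsilon_v=\varepsilon_{v'}=\varepsilon_v^2$, so $\varepsilon_v=1$. Since the graph is connected, all $\varepsilon_u$ are equal to $1$.
\end{proof}

\section{Degrees divisible by the characteristic}\label{sec:wild}

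In this section we assume $d=ph$ with $p\nmid h$. We use the symmetric polynomial
$$C(t)=\frac1p\Big(\sum_it_i^p-\big(\sum_it_i\big)^p\Big),$$
which has integer coefficients and gives the carry in the addition of Witt vectors. It satisfies
$$\frac{\partial C}{\partial t_i}=t_i^{p-1}-\big(\sum_jt_j\big)^{p-1}.$$
Adding a $p$-th power to a form changes its values but not its critical points. Together with Lemma \ref{lem:Theta}, this will give smoothness.

\subsection{The case $h\ge2$}

Here the graph can be placed inside a $p$-th power. Let $Q=Q_h$, and let $K\subset\kb$ be the finite field generated by the $h(p-1)$-th roots of unity. Let $\Theta$ be given by Lemma \ref{lem:Theta} for
$$R=\{c-Q(y)\mid c\in\F_p,\ y\in K^\Omega\}\supset\F_p.$$
We use variables $x_i$ with $i\in I=\Omega\times\Theta$. We substitute $y_v=\sum_\theta x_{v,\theta}$ in $Q$, and define
\begin{equation}\label{eq:wildh}
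F=C\big((x_i^h)_{i\in I}\big)+P^p,\qquad P=\sum_{v,\theta}\theta\,x_{v,\theta}^h+Q.
\end{equation}
The group $G$ permutes the variables and preserves $F$. With $s=\sum_ix_i^h$, we have
\begin{equation}\label{eq:gradh}
\frac{\partial F}{\partial x_i}=h\,x_i^{h-1}\big(x_i^{h(p-1)}-s^{p-1}\big).
\end{equation}

\begin{proposition}\label{prop:wildh}
The form \eqref{eq:wildh} is smooth, and each of its automorphisms is a scalar multiple of an element of $G$.
\end{proposition}

\begin{proof}
By \eqref{eq:gradh}, $s$ is nonzero at every critical point, so we may rescale to get $s=1$. Then $x_i^h\in\F_p$ and $x_i\in K$ for all $i$. Hence the first summand of $F$ takes a value $c=c^p\in\F_p$. The elements $c_\theta=\sum_vx_{v,\theta}^h$ lie in $\F_p$ and have sum $1$. If $F$ vanished at this point, we would have $\sum_\theta c_\theta\theta=-c-Q(y)\in R$. This is impossible, so $F$ is smooth.

Let $g$ be an automorphism of $F$. We first show that $g$ permutes the coordinate points of the projective space.

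\smallskip
\emph{Case $h\ge3$.} At a critical point with $s=1$, the second derivatives are
$$\frac{\partial^2F}{\partial x_i\partial x_j}=h^2\big(x_i^{h-1}x_j^{h-1}-\delta_{ij}x_i^{h-2}\big).$$
They all vanish exactly when only one coordinate is nonzero. So the coordinate points are the common zeros of the first and second derivatives of $F$.

\smallskip
\emph{Case $h=2$.} Now $p$ is odd and $d\ge6$. We determine the points $[u]$ for which $\partial_uF$ has a linear factor. We have
$$\partial_uF=2(f-s^{p-1}l),\qquad f=\sum_iu_ix_i^{d-1},\qquad l=\sum_iu_ix_i.$$
Suppose that $\partial_uF$ vanishes on a hyperplane $W$, and let $\nu$ be the number of nonzero $u_i$. Then $s^2$ divides $f$ on $W$. So $\nabla f$ is a multiple of the equation of $W$ at every point of the cone $W\cap\{s=0\}$, which has dimension $|I|-2$. The set of all points with this property has dimension at most $|I|-\nu+1$. Hence $\nu\le3$.

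The quadratic form $s|_W$ has rank at least $|I|-2>3$, so it cannot divide a nonzero polynomial in three linear forms. Therefore $f|_W=0$ and $l|_W=0$, that is, $l$ divides $f$. Conversely, if $l$ divides $f$, then it divides $\partial_uF$.

Now $l$ divides $f$ if $\nu=1$. If $\nu=2$, it does so exactly when the two nonzero coordinates satisfy $u_i^{d-2}=u_j^{d-2}$. If $\nu=3$, it does not, because $f$ defines a smooth plane curve. We obtain a $g$-stable finite set with $d\ge6$ points on each coordinate line. Any other line contains at most three points of this set. Indeed, some three coordinates do not vanish identically on the line, and each point of the set is a zero of one of them. So $g$ permutes the coordinate lines, and hence the coordinate points.

\smallskip
In both cases we can write $x_{\pi i}\circ g=\varepsilon_ix_i$, with $\pi$ a permutation of $I$. For $i\ne j$, the monomial $x_i^{h(p-1)}x_j^h$ is not a $p$-th power, and its coefficient in $F$ is $-1$. So $\varepsilon_i^{h(p-1)}\varepsilon_j^h=1$. It follows that all $\varepsilon_j^h$ are equal, and then that they are equal to $1$.

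Thus $g$ preserves the first summand of $F$, and $P\circ g=P$. The pure powers in $P$ show that $\pi(v,\theta)=(\pi_\theta v,\theta)$ for permutations $\pi_\theta$ of $\Omega$. The coefficient of $x_{u,\theta}^{h-1}x_{v,\theta'}$ in $Q$ gives
$$w(u,v)=\varepsilon_{u,\theta}^{-1}\,\varepsilon_{v,\theta'}\,w(\pi_\theta u,\pi_{\theta'}v).$$
By (G3), $\pi$ lies in $G$. Then $\varepsilon_{u,\theta}=\varepsilon_{v,\theta'}$ for every edge $uv$ and all $\theta,\theta'$. By (G2), all $\varepsilon_i$ are equal.
\end{proof}

\subsection{The case $h=1$}

Now $d=p\ge3$. This includes cubics in characteristic $3$. A $p$-th power of a linear form cannot hold the graph, so we combine the two preceding constructions.

Let $Q=Q_{p-1}$. We write $\kappa\mu$ for the coordinatewise product of two vectors. For each $\kappa\in\F_p^\Omega$, the set
$$Z_\kappa=\Big\{\mu\in\kb^\Omega\ \Big|\ \mu_v^{p-1}=-\frac{\partial Q}{\partial y_v}(\kappa\mu)\text{ for all }v\in\Omega\Big\}$$
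is finite. So is
$$T_1=\{t\in\kb\mid t^{p(p-1)}Q(\kappa\mu)=-1\text{ for some }\kappa\in\F_p^\Omega\text{ and }\mu\in Z_\kappa\}.$$
Let $\Sigma$ be given by Lemma \ref{lem:Sigma} for $S=\F_p$ and $T=T_0\cup T_1$. Put $J=\Omega\sqcup\Sigma$. In the variables $y_j$, $j\in J$, we define
$$\ell=\sum_{\beta\in\Sigma}\beta^{p-1}y_\beta,\qquad\Psi=\ell Q,\qquad s=\sum_{j\in J}y_j.$$
For $\kappa\in\F_p^J$, consider the following homogeneous system for $\mu\in\kb^J$:
\begin{equation}\label{eq:system}
\mu_j^{p-1}=s(\kappa\mu)^{p-1}-\frac{\partial\Psi}{\partial y_j}(\kappa\mu)\qquad(j\in J).
\end{equation}

\begin{lemma}\label{lem:system}
Every nonzero solution of \eqref{eq:system} has $s(\kappa\mu)\ne0$. There are only finitely many solutions with $s(\kappa\mu)=1$.
\end{lemma}

\begin{proof}
Let $\mu\ne0$ be a solution, put $y=\kappa\mu$, and suppose that $s(y)=0$. Then
$$\mu_\beta^{p-1}=-\beta^{p-1}Q(y)\quad(\beta\in\Sigma),\qquad\mu_v^{p-1}=-\ell(y)\frac{\partial Q}{\partial y_v}(y)\quad(v\in\Omega).$$
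If $Q(y)=0$, these equations give $\mu=0$. So we may rescale to get $Q(y)=-1$. Then $\mu_\beta\in\F_p\beta$, and hence $\ell(y)=t^p$, where $t=\sum_\beta c_\beta\beta$ with $c_\beta\in\F_p$.

If $t=0$, then all $\mu_v$ vanish and $Q(y)=0$, a contradiction. So $t\ne0$, and $(\mu_v/t^p)_{v\in\Omega}$ lies in $Z_{\kappa|_\Omega}$. Then $t\in T_1$, contrary to Lemma \ref{lem:Sigma}(2).

This proves the first assertion. The second follows, because a projective algebraic set that misses a hyperplane is finite.
\end{proof}

Let $M\subset\kb$ be the finite additive group generated by the coordinates of all solutions with $s(\kappa\mu)=1$, for all $\kappa$. Let $M'$ be the finite additive group generated by the products of $p$ elements of $M$. Let $\Theta$ be given by Lemma \ref{lem:Theta} for
$$R=M\cup\{r\in\kb\mid r^p\in M'-\Psi(M^J)\}.$$
We use variables $x_i$ with $i\in I=J\times\Theta$. We substitute $y_j=\sum_\theta x_{j,\theta}$, and define on $V=\kb^I$ the form
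\begin{equation}\label{eq:wildp}
F=C(x)+\ell Q+P^p,\qquad P=\sum_{j,\theta}\theta\,x_{j,\theta}.
\end{equation}
Again $G$ permutes the variables and preserves $F$.

\begin{proposition}\label{prop:wildsmooth}
The form \eqref{eq:wildp} is smooth.
\end{proposition}

\begin{proof}
At a critical point we have $x_{j,\theta}^{p-1}=s^{p-1}-\partial\Psi/\partial y_j$, and the right side does not depend on $\theta$. Fix $\theta_0\in\Theta$ and put $\mu_j=x_{j,\theta_0}$. Then $x_{j,\theta}\in\F_p\mu_j$, so $y=\kappa\mu$ for some $\kappa\in\F_p^J$. Thus $\mu$ is a nonzero solution of \eqref{eq:system}.

By Lemma \ref{lem:system} we may rescale to get $s=1$. Then all $x_i$ lie in $M$, and $C(x)\in M'$. Moreover $P=\sum_\theta c_\theta\theta$ with $c_\theta\in M$ and $\sum_\theta c_\theta=1$. Hence $P\notin R$, and $F$ does not vanish at this point.
\end{proof}

To compute the automorphisms we need one more rank estimate.

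\begin{lemma}\label{lem:codim2}
Let $W\subset\kb^r$ be a subspace of codimension $2$ on which any six coordinates are linearly independent. Let $f=\sum_ic_ix_i^{p-1}|_W$, where exactly $\nu$ of the $c_i$ are nonzero. Then the space $\{\partial_uf\mid u\in W\}$ has dimension $\nu$ if $\nu\le6$, and dimension at least $3$ otherwise. In particular, $f\ne0$ if $\nu>0$.
\end{lemma}

\begin{proof}
We have $\partial_uf=-\sum_ic_iu_ix_i^{p-2}$, so the case $\nu\le6$ is clear. In general, at least $\nu-2$ of the $\nu$ coordinates involved are independent on $W$. So the map $W\to\kb^\nu$, $u\mapsto(c_iu_i)$, has rank at least $\nu-2$, and the space of linear relations among the $\nu$ forms $x_i^{p-2}|_W$ has dimension at most $2$. The dimension in question is therefore at least $\nu-4$.
\end{proof}

\begin{proposition}\label{prop:wildaut}
Every automorphism $g$ of the form \eqref{eq:wildp} lies in $G$.
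\end{proposition}

\begin{proof}
\textbf{Step 1}: \emph{$g$ preserves $H=\ker\ell$.} The hyperplane $H$ is spanned by the coordinate vectors indexed by $\Omega\times\Theta$ and by its vectors supported on two elements of $\Sigma\times\Theta$. For a vector $u$ of the first kind, $\partial_uF$ is a polynomial in one $x_i$, in $s$ and $\ell$, and in at most $\Delta+1$ of the $y_v$. For a vector of the second kind, it is a polynomial in $s$ and two of the $x_i$. In both cases $\rho_F(u)\le\Delta+4$.

Let $\ell(u)\ne0$. Fix $\theta$, take the edges $v_jv_j'$ of (G4), and let $U$ be the span of the coordinate vectors with indices $(v_j,\theta)$. The derivative of $\partial_uF$ with respect to $x_{v_j',\theta}$ restricts on $U$ to
$$s(u)\,s^{p-2}+\ell(u)\,w(v_j,v_j')\,x_{v_j,\theta}^{p-2}.$$
The first term does not depend on $j$, so $\rho_F(u)\ge\Delta+5$. Thus $gH=H$, and $\ell\circ g=\lambda\ell$ for some $\lambda\ne0$.

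\medskip
\textbf{Step 2}: \emph{$g$ acts on $H$ as a permutation.} Put $x_0=-s$ and $I^+=I\sqcup\{0\}$, and regard $V$ as the hyperplane $\sum_ix_i=0$ in $\kb^{I^+}$. Then
$$\partial_uC=\sum_{i\in I^+}u_ix_i^{p-1}\qquad(u\in V).$$
For $u\in H$, this form agrees on $H$ with $\partial_uF$.

Divide $I^+$ into the \emph{classes} $I_0=(\Omega\times\Theta)\sqcup\{0\}$ and $\{\beta\}\times\Theta$, $\beta\in\Sigma$. There are at least five classes, each with at least three elements. The coefficients of $\ell$ are constant on each class, and by Lemma \ref{lem:Sigma}(1) they differ from class to class. So a nonzero linear combination of $\sum_ix_i$ and $\ell$ involves all coordinates in all classes but at most one. It follows that the $x_i$ with $i\in I_0$ are independent on $H$. It also follows that Lemma \ref{lem:codim2} applies to $H\subset\kb^{I^+}$ and to
$$H'=\{x\in H\mid x_i=0\text{ for }i\in I_0\}\subset\kb^{\Sigma\times\Theta}.$$

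Let $e_i$ be the standard basis of $\kb^{I^+}$. By Lemma \ref{lem:codim2}, the nonzero $u\in H$ with $\rho_{F|_H}(u)\le2$ are the multiples of the vectors $e_i-e_j$ with $i\ne j$ in one class. For such a $u$, the kernel of $u'\mapsto\partial_{u'}\partial_u(F|_H)$ is given by $x_i=x_j=0$. So $g$ permutes the corresponding planes $\langle x_i,x_j\rangle\subset H^*$. The nonzero intersections of two different such planes are exactly the lines $\langle x_i\rangle$, $i\in I^+$.

Hence $x_{\pi i}\circ g=\varepsilon_ix_i$ on $H$, where $\pi$ is a permutation of $I^+$ that maps classes to classes. It preserves the largest class $I_0$. Equation \eqref{eq:chain} for $u=e_i-e_j$ gives $\varepsilon_i^p=1$, so $\varepsilon_i=1$. Thus $g$ agrees on $H$ with the permutation matrix $g_\pi\in\GL(V)$.

\medskip
\textbf{Step 3}: \emph{$g=g_\pi$.} Choose $\eta\in V$ with $\ell(\eta)=1$, and put $c=\eta-g_\pi^{-1}g\eta$. Restricting \eqref{eq:chain} for $u=\eta$ to $H$ gives
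$$\sum_{i\in I^+}c_ix_i^{p-1}=\lambda\,Q\circ g_\pi-Q\qquad\text{on }H.$$
The right side is a form in the $x_i$ with $i\in I_0$, and it contains no pure powers. Restriction to $H'$ and Lemma \ref{lem:codim2} show that $c_i=0$ for $i\notin I_0$. The remaining variables are independent on $H$. So $c=0$, and $Q=\lambda\,Q\circ g_\pi$ as polynomials in these variables. In particular $g=g_\pi$.

\medskip
\textbf{Step 4}: \emph{Conclusion.} Among the $x_i$ with $i\in I_0$, only $x_0$ does not occur in $Q$. So $\pi$ fixes $0$. Then $g$ preserves $C$ and $\ell Q$, and therefore also $P$. This means that $\pi(j,\theta)=(\pi_\theta j,\theta)$ for permutations $\pi_\theta$ of $J$ that preserve $\Omega$ and $\Sigma$. Comparing coefficients in $Q=\lambda\,Q\circ g$ and in $\ell\circ g=\lambda\ell$, we get
$$w(u,v)=\lambda\,w(\pi_\theta u,\pi_{\theta'}v),\qquad(\pi_\theta\beta)^{p-1}=\lambda\beta^{p-1}.$$
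The first equation shows that $\lambda\in\Lambda$, and the second then shows that $\pi_\theta\beta/\beta\in T_0$. By Lemma \ref{lem:Sigma}(1), $\pi_\theta\beta=\beta$ and $\lambda=1$. Now (G3) gives $\pi\in G$.
\end{proof}

\begin{remark}\label{rem:open}
If $p^2\mid d$, then $p\mid h$ and the form \eqref{eq:wildh} is a $p$-th power. So our construction does not apply. We do not know whether Theorem \ref{intro:main} holds in these degrees. The first such case is that of quartics in characteristic $2$.
\end{remark}

\section{Proofs of the main theorems}\label{sec:proofs}

Let $X$ be a smooth hypersurface of positive dimension over $k_s$, and let $\Aut_k(X)$ be its automorphism group as a $k$-scheme. This group acts on $H^0(X,\mathcal O_X)=k_s$ by $\varphi\mapsto(\varphi^{-1})^*$. We obtain a homomorphism $\Aut_k(X)\to\Gamma$, whose kernel is the group of $k_s$-automorphisms of $X$.

\begin{theorem}\label{thm:ext}
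Let $d\ge3$ with $p^2\nmid d$, and let $1\to G\to E\to\Gamma\to1$ be an exact sequence of profinite groups with $G$ finite. There are smooth hypersurfaces $X$ of degree $d$ over $k_s$, of arbitrarily large dimension, with an isomorphism $E\cong\Aut_k(X)$ over $\Gamma$.
\end{theorem}

\begin{proof}
Let $F$ be the form \eqref{eq:tame}, \eqref{eq:wildh} or \eqref{eq:wildp}, according to the value of $d$. Its coefficients lie in $k_s$. The hypersurface $X=X_F$ is smooth by Propositions \ref{prop:tamesmooth}, \ref{prop:wildh} and \ref{prop:wildsmooth}. Its dimension is at least $|\Omega|-2$, which can be made arbitrarily large.

The group $E$ acts continuously on $\Omega$, and through $\Gamma$ on $\Sigma$ and $\Theta$. So it acts semilinearly on the polynomial ring over $k_s$, by permuting the variables. By (G1) and the defining formulas, this action fixes $F$. We obtain a homomorphism $E\to\Aut_k(X)$ over $\Gamma$.

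This homomorphism is injective on $G$, because a nontrivial permutation matrix is not a scalar. By Theorem \ref{thm:MM}, every automorphism of $X_{\kb}$ is induced by an automorphism of $F$. By Propositions \ref{prop:tameaut}, \ref{prop:wildh} and \ref{prop:wildaut}, it comes from $G$. So $G$ maps isomorphically onto the kernel of $\Aut_k(X)\to\Gamma$. Since $E\to\Gamma$ is surjective, $E\to\Aut_k(X)$ is an isomorphism.
\end{proof}

\begin{theorem}\label{thm:main}
Let $d\ge3$ with $p^2\nmid d$, and let $\mathbf G$ be a group scheme over $k$. The following conditions are equivalent:
\begin{enumerate}
\item[(i)] $\mathbf G$ is finite \'etale;
\item[(ii)] $\mathbf G$ is the automorphism group scheme of a smooth hypersurface over $k$ of degree $d$ and dimension at least $3$.
\end{enumerate}
If they hold, the dimension in {\rm(ii)} can be taken arbitrarily large.
\end{theorem}

\begin{proof}
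Theorem \ref{thm:MM} shows that (ii) implies (i).

Assume (i). Put $G=\mathbf G(k_s)$ and $E=G\rtimes\Gamma$, and let $F$ be as in the preceding proof. The subgroup $\Gamma\subset E$ acts continuously and semilinearly on the space of linear forms over $k_s$. By Galois descent, this space has a basis of invariant forms. In that basis $F$ has coefficients in $k$, so it defines a smooth hypersurface $X$ over $k$.

The automorphism group scheme of $X$ is finite \'etale by Theorem \ref{thm:MM}. Its group of $k_s$-points is $G$, on which $\Gamma$ acts by conjugation in $E$. Hence it is isomorphic to $\mathbf G$.
\end{proof}

For a constant group scheme this gives the first assertion of Theorem \ref{intro:main}. We finish with the complex case.

\begin{corollary}\label{cor:C}
Let $G$ be a finite group, $d\ge3$ and $n\ge9|G|+23$. There is a smooth hypersurface $X\subset\P^{n+1}_\C$ of degree $d$ with $\Aut(X)\cong G$. For $d=n+2$ it is a Calabi--Yau manifold. For $d=n+1$ it is a Fano manifold with $\Bir(X)\cong G$.
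\end{corollary}

\begin{proof}
Use the form \eqref{eq:tame} with $b=1$ and $|\Omega|=9|G|+21$. By Lemma \ref{lem:Sigma} we may take $m=n+2-|\Omega|\ge4$, which gives a hypersurface of dimension $n$. The last assertion follows from de Fernex's theorem \cite{dF13}: for $n\ge3$, every smooth complex hypersurface of degree $n+1$ in $\P^{n+1}$ is birationally superrigid, and in particular satisfies $\Bir(X)=\Aut(X)$.
\end{proof}

\end{document}
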